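\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main} Restated}
\newtheorem*{varrestated}{Lemma~\ref{lem:variation} Restated}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ERR}{\mathrm{ERR}}
\DeclareMathOperator{\polylog}{polylog}

\title{An Elementary Proof of Near-Linear Sample Complexity\\ for $L_p$ Polynomial Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of fitting a degree $d$ polynomial in the $L_p$ norm to an arbitrary function $f:[-1,1]\to\R$ that can only be evaluated at a few points. Meyer, Musco, Musco, Woodruff, and Zhou proved that $d\,(p\log d/\eps)^{O(p)}$ evaluations, at points drawn from the Chebyshev density, give a $(1+\eps)$-approximation for every $p\ge1$. We give a short, self-contained proof of their theorem. It shows that a single weighted regression on $O(p/\eps)^{4p}\,d\log(2d/\eps)$ samples is enough.

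The proof has two steps. On most short intervals a polynomial is nearly constant. Once it is replaced by a constant, its excess loss is a monotone function of the optimal residual, so it suffices for the sample to visit each quantile block of that residual about equally often. One argument covers all $p\ge1$, with no Lewis weights, nets, or chaining. The only probabilistic tools are the Chernoff bound and Markov's inequality.
\end{abstract}

\section{Introduction}

In \emph{active $L_p$ polynomial regression}, an algorithm evaluates a measurable function $f:[-1,1]\to\R$ at points $t_1,\dots,t_n$ and must return a polynomial $\hat q$ of degree at most $d$ with
\begin{equation}\label{eq:goal}
\|\hat q-f\|_p^p\le(1+\eps)\min_{\deg(q)\le d}\|q-f\|_p^p,
\qquad\text{where }\|h\|_p^p=\int_{-1}^1|h(t)|^p\,dt.
\end{equation}
Nothing is assumed about the smoothness or size of $f$. The aim is to keep $n$ small, and the following distribution is the standard choice for the query points.

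\begin{definition}[Chebyshev density]
The Chebyshev density $\frac{1}{\pi\sqrt{1-t^2}}$ on $[-1,1]$ is the density of $\cos\theta$ when $\theta$ is uniform on $[0,\pi]$.
\end{definition}

For $p=2$, weighted least squares on $O(d\log d+d/\eps)$ points from this density achieves \eqref{eq:goal}; see \cite{CM17,CP19}. For $p>2$, regression over a general $d$-dimensional space can require $\Omega(d^{p/2})$ queries \cite{MMWY22}. Meyer, Musco, Musco, Woodruff, and Zhou \cite[Theorem~1.2]{MMMWZ23} showed that polynomials escape this barrier: for every $p\ge1$, a Chebyshev sample of size $d\,(p\log d/\eps)^{O(p)}$ achieves \eqref{eq:goal} with probability $0.9$.

\subsection{Our Contributions}

We give an elementary proof of that theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge1$, $p\ge1$, $\eps\in(0,1)$, and
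\[
n\ge\Big(\frac{Cp}{\eps}\Big)^{4p}\,d\log\frac{2d}{\eps}.
\]
For every measurable $f:[-1,1]\to\R$, the output of Algorithm~\ref{alg:main} satisfies \eqref{eq:goal} with probability at least $0.9$.
\end{theorem}

\begin{algorithm}[h]
\caption{One round of Chebyshev sampling (Algorithm 1 of \cite{MMMWZ23})}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw $t_1,\dots,t_n$ independently from the Chebyshev density and query $f$ at each.
\State Return any $\hat q$ that minimizes $\sum_{i=1}^n\sqrt{1-t_i^2}\;|q(t_i)-f(t_i)|^p$ over $\deg(q)\le d$.
\end{algorithmic}
\end{algorithm}

Our bound is at most $d\,(p\log d/\eps)^{O(p)}$, uniformly in all three parameters.\footnote{As usual, $\log d$ in this expression is taken to be at least $2$. For degree $0$, our proof applies with $d=1$ in all the bounds.} It has a single factor of $\log d$ for every $p$, and the number of samples is fixed, whereas the analysis in \cite{MMMWZ23} draws it at random.

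Meyer et al.\ obtain a constant factor from Algorithm~\ref{alg:main}, and reach $1+\eps$ by running it again on the residual. Theorem~\ref{thm:main} covers that procedure too, since its final output minimizes the objective of Algorithm~\ref{alg:main} for $f$ on the second batch of samples. We have not optimized the exponent $4p$. An exponent of at least $p-1$ is necessary \cite{MMMWZ23}.

\subsection{Our Approach and Comparison to Existing Techniques}

The proof in \cite{MMMWZ23}, which is the only earlier proof we know of, passes through randomized linear algebra. It estimates the Lewis weights of the polynomial operator using Jacobi polynomials, and transfers the estimates to a large uniformly sampled matrix. For $p\le2$ it then invokes the active regression theorem of \cite{MMWY22}. For $p>2$ it raises polynomials to an odd power and adapts the multiscale nets of \cite{BLM89}. We use none of these steps. Table~\ref{tab:compare} compares the results.

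\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
& Range & Samples, for fixed $p$ & Uniformity over polynomials comes from\\
\midrule
\cite{MMMWZ23} & $1\le p\le2$ & $d\,\eps^{-(2p+5)}\polylog(d/\eps)$ & Lewis weight sampling\\
\cite{MMMWZ23} & $p>2$ & $d\,\eps^{-(6.5p+2)}\polylog(d/\eps)$ & multiscale nets\\
Theorem~\ref{thm:main} & $p\ge1$ & $O(d\,\eps^{-4p}\log(2d/\eps))$ & monotonicity in one variable\\
\bottomrule
\end{tabular}
\caption{Analyses of Chebyshev sampling with relative error $1+\eps$.}
\label{tab:compare}
\end{table}

The closest argument to ours is that of Kane, Karmalkar, and Price \cite{KKP17}. They approximate polynomials by step functions on the same partition that we use (their Lemma~2.1), and obtain constant-factor guarantees for regression with outliers. Such partitions are also a standard route to Marcinkiewicz--Zygmund inequalities, including for random points \cite{FHJU23}. These inequalities preserve the norms of polynomials, which by itself yields only a constant factor. What we add is a second partition, by the quantiles of the optimal residual, which yields $1+\eps$ for arbitrary $f$.

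The individual tools are known. Comparing the loss with that of the optimum is standard in active regression \cite{CD21,PPP21,MMWY22}. Lemma~\ref{lem:scalar}, and its use for truncation, come from the proof of the Brezis--Lieb lemma \cite{BL83}. Lemma~\ref{lem:monotone} is a form of Koksma's inequality \cite{KN74}. Lemma~\ref{lem:variation} is a Bernstein inequality for generalized polynomials, of the kind proved in \cite{EMN92}, and our proof of it uses the standard technique of localizing with a Jackson kernel (compare \cite{MT00}). We prove all three lemmas in full.

\section{Technical Overview}\label{sec:overview}

\paragraph{Removing the weights.}
For a function $h$ on $[-1,1]$, define
\[
\widetilde h(\theta)=h(\cos\theta)\,(\sin\theta)^{1/p},\qquad \theta\in[0,\pi].
\]
Write $t_i=\cos\theta_i$, so that the $\theta_i$ are independent and uniform. Let $\mu$ be the uniform probability measure on $[0,\pi]$, and let $\nu=\frac1n\sum_i\delta_{\theta_i}$ be the empirical measure. We write $\mu[\,\cdot\,]$ and $\nu[\,\cdot\,]$ for integrals. Then $\|h\|_p^p=\pi\,\mu[|\widetilde h|^p]$. Thus the true objective is proportional to $\mu[|\widetilde q-\widetilde f|^p]$, and Algorithm~\ref{alg:main} minimizes $\nu[|\widetilde q-\widetilde f|^p]$.

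\paragraph{From polynomials to constants.}
We need just one fact about polynomials.

\begin{lemma}[Variation bound]\label{lem:variation}
Let $d\ge1$, $p\ge1$, and $\Lambda=1000\cdot24^{2p}\,d$. If $\deg(q)\le d$, then $U=|\widetilde q|^p$ is Lipschitz on $[0,\pi]$ and
\[
\int_0^\pi|U'(\theta)|\,d\theta\le\Lambda\,\mu[U].
\]
\end{lemma}

If we cut $[0,\pi]$ into $m\gg\Lambda$ equal cells, the lemma lets us replace $\widetilde q$ by a constant on each cell at little cost.

\paragraph{From constants to counting.}
Let $R$ be the residual of an optimal polynomial. Adding a constant $c$ to that fit on a cell changes the loss by $|c-R|^p-|R|^p$. For every $c$, this is a monotone function of $R$. We therefore sort each cell by the value of $R$ and cut it into $k$ blocks of equal measure. If every block gets nearly its share of the samples, then all bounded monotone functions of $R$ are integrated accurately at once. So the union bound runs over the $mk$ blocks, rather than over a set of polynomials. Large values of $R$ are handled by clipping the change in loss, which keeps it monotone.

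\paragraph{Organization.}
Section~\ref{sec:prelim} records two basic inequalities. Section~\ref{sec:regression} derives Theorem~\ref{thm:main} from Lemma~\ref{lem:variation}, and Section~\ref{sec:variation} proves that lemma.

\section{Preliminaries}\label{sec:prelim}

We use the Chernoff bound in this form: a binomial random variable $Z$ satisfies
\[
\Pr\big[|Z-\mathbb EZ|>\delta\,\mathbb EZ\big]\le2e^{-\delta^2\mathbb EZ/3}\qquad\text{for }0<\delta\le1.
\]
We also use a scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $p\ge1$, $\gamma\in(0,1)$, and $K=(2p/\gamma)^{p-1}$. For all $a,b\in\R$,
\[
\big|\,|a+b|^p-|a|^p\,\big|\le\gamma|a|^p+K|b|^p.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\gamma/(2p)$, so that $(1-\lambda)^{p-1}\ge1-p\lambda\ge1/(1+\gamma)$. By convexity,
\[
|a+b|^p\le(1-\lambda)^{1-p}|a|^p+\lambda^{1-p}|b|^p\le(1+\gamma)|a|^p+K|b|^p.
\]
This settles the case $|a+b|\ge|a|$. If $|a+b|<|a|$, apply the same bound to the pair $(a+b,-b)$ to get $|a|^p-|a+b|^p\le\gamma|a+b|^p+K|b|^p\le\gamma|a|^p+K|b|^p$.
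\end{proof}

\section{Active \texorpdfstring{$L_p$}{Lp} Regression for All \texorpdfstring{$p\ge1$}{p >= 1}}\label{sec:regression}

We may assume $\|f\|_p<\infty$, since otherwise \eqref{eq:goal} is trivial. Fix a minimizer $q^*$ of $\|q-f\|_p$ over $\deg(q)\le d$, and let
\[
R=\widetilde f-\widetilde{q^*},\qquad \OPT=\mu[|R|^p].
\]
With $\Lambda$ as in Lemma~\ref{lem:variation}, set
\begin{equation}\label{eq:params}
\gamma=\frac{\eps}{100},\qquad K=\Big(\frac{2p}{\gamma}\Big)^{p-1},\qquad k=\Big\lceil\frac{2^pK}{\gamma}\Big\rceil,\qquad m=\lceil\Lambda k\rceil.
\end{equation}

\subsection{Cells and Blocks}

Partition $[0,\pi]$ into $m$ intervals of equal length, called \emph{cells}. Order the points $\theta$ of each cell by the value $R(\theta)$, breaking ties by $\theta$. Since $\mu$ has no atoms, each cell can be cut into $k$ \emph{blocks} that are consecutive in this order and have $\mu$-measure $1/(mk)$. The blocks are used only in the analysis, and they do not depend on the sample.

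\begin{lemma}\label{lem:sample}
If $n\ge3mk^3\ln(40mk)$, then with probability at least $0.9$ both of the following hold:
\begin{enumerate}
\item[(a)] $|\nu(A)-\mu(A)|\le\mu(A)/k$ for every block $A$;
\item[(b)] $\nu[|R|^p]\le20\,\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of samples in a block is binomial with mean $n/(mk)$. By the Chernoff bound and a union bound, (a) fails with probability at most $2mk\,e^{-n/(3mk^3)}\le1/20$. The mean of $\nu[|R|^p]$ is $\OPT$, so by Markov's inequality (b) fails with probability at most $1/20$.
\end{proof}

Everything from here on is deterministic.

\begin{lemma}\label{lem:monotone}
Suppose (a) holds. For every cell $I$ and every monotone function $h:\R\to[-B,B]$,
\[
\Big|\int_Ih(R)\,d\mu-\int_Ih(R)\,d\nu\Big|\le\frac{3B}{mk}.
\]
\end{lemma}

\begin{proof}
For a block $A\subseteq I$, let $\omega_A=\sup_Ah(R)-\inf_Ah(R)$. The averages of $h(R)$ over $A$ under $\mu$ and under $\nu$ differ by at most $\omega_A$, and both lie in $[-B,B]$. Hence the two integrals over $A$ differ by at most
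\[
\mu(A)\,\omega_A+|\mu(A)-\nu(A)|\,B\le\frac{\omega_A+B/k}{mk}.
\]
The blocks are sorted by $R$ and $h$ is monotone, so $\sum_A\omega_A\le2B$. Summing over the $k$ blocks of $I$ gives the claim.
\end{proof}

\subsection{Putting It All Together}

\begin{mainrestated}
If $n\ge(Cp/\eps)^{4p}\,d\log(2d/\eps)$ for a large enough absolute constant $C$, then Algorithm~\ref{alg:main} achieves \eqref{eq:goal} with probability at least $0.9$.
\end{mainrestated}

\begin{proof}
By \eqref{eq:params}, $k\le(400p/\eps)^p$ and $m\le2\Lambda k$, so
\[
3mk^3\ln(40mk)\le6\Lambda k^4\ln(80\Lambda k^2)\le(Cp/\eps)^{4p}\,d\log(2d/\eps).
\]
Thus Lemma~\ref{lem:sample} applies, and we assume that (a) and (b) hold. Let $G=\widetilde q$ for the polynomial $q=\hat q-q^*$, and define
\[
\ERR=\mu[|G-R|^p],\qquad \Delta=|G-R|^p-|R|^p.
\]
Then $\ERR=\|\hat q-f\|_p^p/\pi$ is finite and at least $\OPT$. We must show $\ERR\le(1+\eps)\OPT$.

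We have $\mu[\Delta]=\ERR-\OPT$. We also have $\nu[\Delta]\le0$, because $\hat q$ fits the sample at least as well as $q^*$. With (b), this gives
\begin{equation}\label{eq:empirical}
\nu[|G-R|^p]\le\nu[|R|^p]\le20\,\OPT.
\end{equation}

\emph{Step 1: replace $G$ by a step function.}
For each cell $I$, let $c_I$ be a value of smallest modulus taken by $G$ on the closure of $I$. Let $S$ be the step function equal to $c_I$ on $I$, so that $|S|\le|G|$. Since $G$ is continuous, either $c_I=0$ or $G$ has constant sign on the closure of $I$. In both cases, on $I$ we have
\[
|G-S|^p=(|G|-|c_I|)^p\le|G|^p-|c_I|^p\le\int_I|U'|\,d\theta,\qquad\text{where }U=|G|^p.
\]
By (a), $\mu(I)+\nu(I)\le3/m$. Summing over the cells and applying Lemma~\ref{lem:variation},
\begin{equation}\label{eq:step}
(\mu+\nu)[|G-S|^p]\le\frac{3\Lambda}{m}\,\mu[|G|^p]\le\frac3k\,\mu[|G|^p].
\end{equation}

\emph{Step 2: clip the change in loss.}
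Let $H$ be the function $|S-R|^p-|R|^p$, clipped pointwise to the interval $[-K|S|^p,K|S|^p]$. By Lemma~\ref{lem:scalar} with $(a,b)=(-R,S)$, clipping changes the value by at most $\gamma|R|^p$. By the same lemma with $(a,b)=(G-R,S-G)$, the functions $|S-R|^p$ and $|G-R|^p$ differ by at most $\gamma|G-R|^p+K|G-S|^p$. Therefore
\[
|\Delta-H|\le\gamma|R|^p+\gamma|G-R|^p+K|G-S|^p.
\]
Integrating, and using \eqref{eq:empirical} and \eqref{eq:step},
\begin{equation}\label{eq:clip}
(\mu+\nu)[|\Delta-H|]\le\gamma\,(\ERR+41\,\OPT)+\frac{3K}{k}\,\mu[|G|^p].
\end{equation}

\emph{Step 3: use monotonicity.}
The map $y\mapsto|y-c_I|^p-|y|^p$ is an increment of a convex function, so it is monotone. It remains monotone after clipping. Thus on the cell $I$, the function $H$ is a monotone function of $R$ bounded by $K|c_I|^p$. Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:mono}
\big|\mu[H]-\nu[H]\big|\le\sum_I\frac{3K|c_I|^p}{mk}=\frac{3K}{k}\,\mu[|S|^p]\le\frac{3K}{k}\,\mu[|G|^p].
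\end{equation}

To finish, note that $\mu[|G|^p]\le2^{p-1}(\ERR+\OPT)\le2^p\,\ERR$ and that $K/k\le\gamma/2^p$. Adding \eqref{eq:clip} and \eqref{eq:mono},
\[
\ERR-\OPT\le\mu[\Delta]-\nu[\Delta]\le42\gamma\,\ERR+\frac{6K}{k}\,\mu[|G|^p]\le48\gamma\,\ERR\le\frac\eps2\,\ERR.
\]
Hence $\ERR\le\OPT/(1-\eps/2)\le(1+\eps)\OPT$.
\end{proof}

\section{Analysis of the Variation of a Polynomial}\label{sec:variation}

It remains to prove Lemma~\ref{lem:variation}. We bound a trigonometric polynomial and its derivative by a local average, and then integrate.

\begin{varrestated}
If $\deg(q)\le d$ and $U(\theta)=|q(\cos\theta)|^p\,|\sin\theta|$, then $U$ is Lipschitz and $\int_0^\pi|U'|\,d\theta\le1000\cdot24^{2p}\,d\;\mu[U]$.
\end{varrestated}

\begin{proof}
Let $g(\theta)=q(\cos\theta)$, a trigonometric polynomial of degree at most $d$, and let $F=|g|^p$. Both $F$ and $U=F\,|\sin\theta|$ are even, $2\pi$-periodic, and Lipschitz. Below, integrals are over $[-\pi,\pi]$ and bounds on derivatives hold almost everywhere. Put
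\[
X=\int U,\qquad Y=\int F,\qquad L=24^p.
\]

\emph{A local bound.}
Consider the Jackson kernel
\[
J(u)=d\,\Big(\frac1{2d+1}\sum_{j=-d}^de^{iju}\Big)^4=d\,\Big(\frac{\sin((2d+1)u/2)}{(2d+1)\sin(u/2)}\Big)^4.
\]
It is even, has degree $4d$, and satisfies $J(0)=d$. For $|u|\le\pi$ we have $|\sin(u/2)|\ge|u|/\pi$, so $0\le J(u)\le d\min\{1,(2/(d|u|))^4\}$. It follows that
\[
\int J(u)\,du\le6,\qquad \int|u|\,J(u)\,du\le\frac8d.
\]
Fix $\theta$, and let $T(u)=g(\theta+u)J(u)$ and $N=\int|T|$. Then $T$ has degree at most $5d$, so it has at most $11d$ nonzero Fourier coefficients, each of modulus at most $N/(2\pi)$. Since $T(0)=d\,g(\theta)$ and $T'(0)=d\,g'(\theta)$, summing the coefficients gives
\[
|g(\theta)|\le2N,\qquad |g'(\theta)|\le10dN.
\]
By H\"older's inequality, $N^p\le6^{p-1}M(\theta)$, where $M(\theta)=\int F(\theta+u)J(u)\,du$. Using $|F'|\le p|g|^{p-1}|g'|$ and $p\le2^p$, we conclude that
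\begin{equation}\label{eq:local}
F\le LM,\qquad |F'|\le LdM.
\end{equation}

\emph{The zeros of the weight.}
Since $J\le d$, the first bound in \eqref{eq:local} gives $F\le LdY$ everywhere. Let $s=1/(16Ld)$. The set where $|\sin\theta|<s$ has length at most $8s$, and outside it $F\le U/s$. Thus $Y\le8s\,LdY+X/s=Y/2+16LdX$, that is,
\begin{equation}\label{eq:remez}
Y\le32LdX.
\end{equation}

\emph{Integrating.}
From $|\sin\theta|\le|\sin(\theta+u)|+|u|$ and the two integral bounds on $J$, we get $\int M(\theta)|\sin\theta|\,d\theta\le6X+8Y/d$. The product rule, \eqref{eq:local}, and \eqref{eq:remez} now give
\[
\int|U'|\le\int|F'(\theta)|\,|\sin\theta|\,d\theta+Y\le6LdX+(8L+1)Y\le300L^2dX.
\]
Since $U$ is even, $\int_0^\pi|U'|\le300L^2d\int_0^\pi U=300\pi L^2d\,\mu[U]$. Finally, $300\pi<1000$.
\end{proof}

\end{document}
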